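\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[$\LL^p$ convergence by Jensen's inequality]{From Poincar\'e to $\LL^p$
convergence by Jensen's inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Guillin and Roberto showed that a symmetric diffusion satisfies a
Poincar\'e inequality exactly when it converges exponentially fast in some, and
then in every, $\LL^p$ with $1<p<\infty$. We prove this in a few lines, for every
symmetric Markov semi-group. The passage from $\LL^2$ to $\LL^p$ rests on one
pointwise inequality, with no interpolation theorem, chain rule or induction on
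$p$. A second short argument gives exponential decay with prefactor $1$.
\end{abstract}

\maketitle

\section{Introduction and main results.}

Let $\mu$ be a probability measure on a Polish space, and let $(P_t)_{t\ge0}$ be a
$\mu$-symmetric Markov semi-group, strongly continuous on $\LL^2(\mu)$, with
generator $L$. We write $\mu(f)=\int f\,d\mu$ and
$$N_p(f)=\|f-\mu(f)\|_p\,,\qquad \Var_\mu(f)=N_2^2(f)\,,\qquad
\mathcal E(f,f)=-\mu(f\,Lf)\,,$$
and call $f$ centered if $\mu(f)=0$. When there is a carr\'e du champ $\Gamma$,
one has $\mathcal E(f,f)=\int\Gamma(f,f)\,d\mu$. We need neither $\Gamma$ nor the
diffusion property.

For a given constant $C_P>0$, the next two properties are classically equivalent.
\begin{itemize}
\item[] (\textbf{H-Poinc}).\quad $\Var_\mu(f)\le C_P\,\mathcal E(f,f)$ for all $f$
in a core of $L$.
\item[] (\textbf{H-Var}).\quad $N_2(P_tf)\le e^{-t/C_P}N_2(f)$ for all
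$f\in\LL^2(\mu)$ and $t\ge0$.
\end{itemize}
Indeed (\textbf{H-Poinc}) extends to the domain of $L$, where
$\frac d{dt}\Var_\mu(P_tf)=-2\,\mathcal E(P_tf,P_tf)$. Integrating this identity
gives one implication, and evaluating it at $t=0$ gives the other. From now on we
only use (\textbf{H-Var}). For $1<p<\infty$ we compare it with
\begin{itemize}
\item[] (\textbf{H-p}).\quad There are $K_p<\infty$ and $\lambda_p>0$ such that
$$N_p(P_tf)\le K_p\,e^{-\lambda_pt}\,N_p(f)\quad\text{for all }f\in\LL^p(\mu)
\text{ and }t\ge0\,.$$
\end{itemize}
The purpose of this note is to give a simple proof of the main theorem of
\cite{CGR}, stated there for diffusions.

\begin{theorem}[Cattiaux, Guillin, Roberto]\label{thmmain}
Each of the following properties implies the other two:
\begin{enumerate}
\item (\textbf{H-Poinc}) holds for some $C_P$;
\item (\textbf{H-p}) holds for some $1<p<\infty$;
\item (\textbf{H-p}) holds for all $1<p<\infty$.
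\end{enumerate}
\end{theorem}

Since (3) contains (2), the theorem reduces to the next two statements. Both are
proved in Section \ref{secproof}. We set $p^*=\max\big(p,\frac p{p-1}\big)$.

\begin{lemma}\label{lemback}
If (\textbf{H-p}) holds for some $p$, then (\textbf{H-Poinc}) holds with
$C_P=1/\lambda_p$.
\end{lemma}

\begin{theorem}\label{thmrate}
Under (\textbf{H-Poinc}), property (\textbf{H-p}) holds for all $1<p<\infty$ with
$\lambda_p=2/(p^*C_P)$. One can take $K_p=4^{1/p}$ if $p\ge2$, and $K_p=4$ if
$p<2$.
\end{theorem}

The last constant is lowered to $2$ in Remark \ref{remtwo}. Besides the
equivalence, \cite{CGR} shows that one can have $K_p=1$ for $p>2$, at the cost of a
much smaller rate. In Section \ref{secone} we obtain this too, by an independent
proof that (1) implies (3).

\begin{theorem}\label{thmone}
Under (\textbf{H-Poinc}), property (\textbf{H-p}) holds for all $1<p<\infty$ with
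$K_p=1$ and $\lambda_p=1/(p^*C_P)$.
\end{theorem}

Together, these bounds contain those of Theorems 1.4 and 1.5 of \cite{CGR}. (We
refer to the preprint of March 2010. The journal version also addresses the
optimal rate, which we do not pursue in the symmetric case.)
\medskip

Let us compare with the earlier proofs. In \cite{CGR} one differentiates
$N_p^p(P_tf)$ and uses the chain rule. One then either climbs from $p$ to $2p$ and
interpolates, or passes through medians and an auxiliary functional.

The shortest route from (1) to (3) that we know in the literature applies the
Riesz--Thorin theorem to $P_t-\mu$; see \cite[Proposition 3.17]{Rud} or
\cite[Section 1]{CPR}. It gives $\lambda_p=2/(p^*C_P)$ and $K_p=2^{1-2/p^*}$, and
all the work is done by the interpolation theorem. Here that theorem is replaced by
inequality \eqref{eqkey}, which is checked in two lines. The rate is the same, and
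the prefactor is smaller when $p>4$.

That direct interpolation does not give $K_p=1$. For symmetric Markov semi-groups,
$K_p=1$ is due to Heilman, Mossel and Oleszkiewicz \cite{HMO}. Their rate
$(2p-2)/((p^2-2p+2)C_P)$ is better than ours by a bounded factor. Their main proof
combines three lemmas on moments with the Stroock--Varopoulos inequality, and they
give another one by complex interpolation. Conde-Alonso, Parcet and Ricard
\cite{CPR} treat noncommutative Markov maps by means of Mazur maps.

We borrow several ideas from these works. All three of \cite{CGR,HMO,CPR} apply the
$\LL^2$ hypothesis to a power $p/2$ of the function, and \cite{CPR} combines this
with Jensen's inequality. The proof of Lemma \ref{lemback} is the classical
iteration of the Cauchy--Schwarz inequality, a discrete form of the log-convexity
argument of \cite{RW,CGR}. What we have not seen elsewhere is the use of the two
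pointwise inequalities \eqref{eqkey} and \eqref{eqtwo}, each of which finishes the
argument at once.

\section{From $\LL^2$ to $\LL^p$, and back.}\label{secproof}

\begin{proof}[\textbf{Proof of Lemma \ref{lemback}}]
Let $f$ be bounded and centered with $\|f\|_2=1$, and put
$a(t)=e^{\lambda_pt}\|P_tf\|_2$. By symmetry,
$$a(t)^2=e^{2\lambda_pt}\,\mu(f\,P_{2t}f)\,.$$
The right hand side is at most $K_p\|f\|_\infty\|f\|_p$ by (\textbf{H-p}), and at
most $a(2t)$ by Cauchy--Schwarz. Hence $a(t)^{2^n}\le a(2^nt)$ stays bounded as
$n\to\infty$, which forces $a(t)\le1$. By homogeneity and density, this is
(\textbf{H-Var}) with $C_P=1/\lambda_p$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmrate}}]
Let first $p\ge2$. Take $f$ centered with $\|f\|_p=1$ and put $g=|f|^{p/2}$, so
that $\|f\|_2\le1$ and $\mu(g)\le\|g\|_2=1$. We claim that
\begin{equation}\label{eqkey}
|P_tf|^{p/2}\;\le\;|P_tf|+|P_tg-\mu(g)|\,.
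\end{equation}
Where $|P_tf|\le1$, this holds because $p/2\ge1$. Elsewhere $\mu(g)\le|P_tf|$, and
Jensen's inequality gives $|P_tf|^{p/2}\le P_tg\le|P_tf|+P_tg-\mu(g)$.

Taking $\LL^2$ norms in \eqref{eqkey} and applying (\textbf{H-Var}) to $f$ and to
$g$, we get the announced bound:
\begin{equation}\label{eqnorm}
\|P_tf\|_p^{p/2}\le e^{-t/C_P}\big(N_2(f)+N_2(g)\big)\le2\,e^{-t/C_P}\,.
\end{equation}

The case $p<2$ follows by duality. Let $q=p/(p-1)>2$. For centered
$f\in\LL^p(\mu)$ and $\|h\|_q=1$ we have $N_q(h)\le2$, hence
$$\mu(h\,P_tf)=\mu\big(f\,(P_th-\mu(h))\big)\le\|f\|_p\,N_q(P_th)
\le4\,e^{-2t/(qC_P)}\,\|f\|_p\,.$$
It remains to take the supremum over $h$.
\end{proof}

The proof of Theorem \ref{thmmain} is now complete. The rest of the note concerns
constants and extensions.

\begin{remark}\label{remtwo}
One can take $K_p=2$ for $p<2$. Indeed, for centered $f$, both \eqref{eqkey} and
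the first inequality in \eqref{eqnorm} only require $|f|^{p/2}\le g$ and
$\mu(g)\le1$. Given $\|h\|_q=1$, convexity allows us to apply them, with exponent
$q$, to
$$f=\tfrac12\,\big(h-\mu(h)\big)\,,\qquad g=\tfrac12\,\big(1+|h|^{q/2}\big)\,.$$
Now $N_2(f)$ and $N_2(g)$ are at most $\frac12$. Thus
$N_q(P_th)\le2\,e^{-2t/(qC_P)}$, and we insert this in the duality step.
\hfill$\diamondsuit$
\end{remark}

\section{A second proof, with $K_p=1$.}\label{secone}

Write $x_\pm=\max(\pm x,0)$. As in \cite{CPR}, we let $P_t$ act separately on $f_+$
and $f_-$. The centering of $f$ enters through the following lemma. It can also be
deduced from \cite[Lemma 2.1]{HMO}, but doubling the variable gives it directly.

\begin{lemma}\label{lemvar}
If $1<p<\infty$ and $f\in\LL^p(\mu)$ is centered, then
$$\Var_\mu\big(f_+^{p/2}\big)+\Var_\mu\big(f_-^{p/2}\big)\ge\tfrac12\,\|f\|_p^p\,.$$
\end{lemma}

\begin{proof}
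Let $\varphi(x)=\sign(x)|x|^{p-1}$. For all real $x$ and $y$,
\begin{equation}\label{eqtwo}
(x+y)\,\big(\varphi(x)+\varphi(y)\big)\;\ge\;4\,(x_+y_+)^{p/2}+4\,(x_-y_-)^{p/2}\,.
\end{equation}
If $xy>0$, apply $a+b\ge2\sqrt{ab}$ to the absolute value of each factor. Otherwise
the right hand side vanishes, while the two factors always have the same sign
because $\varphi$ is odd and increasing.

Take $x=f(\omega)$, $y=f(\omega')$ and integrate against $\mu\otimes\mu$. The cross
terms on the left vanish since $\mu(f)=0$, and there remains
$$\tfrac12\,\|f\|_p^p\ge\mu\big(f_+^{p/2}\big)^2+\mu\big(f_-^{p/2}\big)^2\,.$$
Subtract this from $\|f\|_p^p=\mu(f_+^p)+\mu(f_-^p)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmone}}]
Let $c=\min(1,p-1)=p/p^*$. For non-negative $u\in\LL^p(\mu)$,
\begin{equation}\label{eqjensen}
(P_tu)^p\le(1-c)\,P_t(u^p)+c\,\big(P_t(u^{p/2})\big)^2\,.
\end{equation}
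For $p\ge2$ this is Jensen's inequality. For $p<2$, H\"older's inequality gives
$$(P_tu)^p\le\big(P_t(u^p)\big)^{2-p}\,\big(P_t(u^{p/2})\big)^{2(p-1)}\,,$$
and the weighted arithmetic-geometric mean inequality yields \eqref{eqjensen}.
(Norm versions of these two steps appear in \cite[Section 2]{CPR}.) Integrating
\eqref{eqjensen} and applying (\textbf{H-Var}) to $u^{p/2}$, we find
$$\|P_tu\|_p^p\le\|u\|_p^p-c\,\big(1-e^{-2t/C_P}\big)\,\Var_\mu\big(u^{p/2}\big)\,.$$
Let $f\in\LL^p(\mu)$ be centered, and add these inequalities for $u=f_+$ and
$u=f_-$. Since $|P_tf|^p\le(P_tf_+)^p+(P_tf_-)^p$, Lemma \ref{lemvar} gives
\begin{equation}\label{eqstep}
\|P_tf\|_p^p\le\Big(1-\frac c2\,\big(1-e^{-2t/C_P}\big)\Big)\,\|f\|_p^p\,.
\end{equation}
The semi-group preserves centered functions, so we may apply \eqref{eqstep} $n$
times with $t/n$ in place of $t$. As $n\to\infty$ we obtain
$\|P_tf\|_p^p\le e^{-ct/C_P}\|f\|_p^p$.
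\end{proof}

\section{Some concluding remarks.}

\textbf{A single Markov operator.}
Apart from the final limit in Section \ref{secone}, the proofs of Theorems
\ref{thmrate} and \ref{thmone} take place at a fixed time. They apply to any Markov
operator $T$ which preserves $\mu$ and satisfies $N_2(Tf)\le\rho\,N_2(f)$ for all
$f$, with $\rho\le1$. For $p\ge2$ they give
$$N_p^p(Tf)\le\min\Big(4\rho^2,\ \frac{1+\rho^2}2\Big)\,N_p^p(f)\,.$$
This factor does not depend on $p$. For $\rho$ close to $1$, the gain in the
corresponding estimates of \cite[Proposition 4.1]{HMO} and \cite[Theorem 2.1]{CPR}
decays at least exponentially in $p$.
\medskip

\textbf{Without symmetry.}
Suppose that $\mu$ is merely invariant. Section \ref{secone} is unchanged. In the
proof of Theorem \ref{thmrate}, symmetry appears only in the duality step. There
one replaces $P_th$ by $P_t^*h$, the adjoint being again a Markov operator which
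preserves $\mu$ and satisfies (\textbf{H-Var}). So Theorems \ref{thmrate} and
\ref{thmone} hold with the same constants. Lemma \ref{lemback} does need symmetry,
as the kinetic examples recalled at the end of \cite{CGR} show.

In this generality the rate of Theorem \ref{thmrate} cannot be improved for
$p\ge2$. Consider the time remaining until the next point of a Poisson process of
intensity $1$. Its invariant law is $\mu(dx)=e^{-x}dx$ on $(0,\infty)$. We have
$P_tf(x)=f(x-t)$ for $x>t$, and $P_tf(x)=\mu(f)$ for $x\le t$. Hence
$N_p(P_tf)=e^{-t/p}N_p(f)$ for all $f$ and $p$. Thus $C_P=2$, and the exact rate in
$\LL^p(\mu)$ is $2/(p\,C_P)$.

\end{document}
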